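\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title{Baum--Welch Needs Neither Separation nor a Warm Start\\ for Symmetric Hidden Markov Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the estimation of $\theta_*\in\R^d$ from observations $X_i=S_i\theta_*+Z_i$, where the noise is standard Gaussian and the hidden signs form a Markov chain with known flip probability $\delta$. Existing guarantees for the Baum--Welch algorithm in this model require a large separation and an initial guess near $\theta_*$. We remove both requirements. For every $\delta\in(0,1/2]$ and every $\theta_*\ne0$, the population iteration has no fixed point other than $0$ and $\pm\theta_*$ in the ball of radius $\|\theta_*\|$. It converges to $\pm\theta_*$ from every $\theta_0\neq0$ with $\|\theta_0\|^2\le|\langle\theta_0,\theta_*\rangle|$, and thus from any direction not orthogonal to $\theta_*$ if the initial norm is small. For the empirical iteration on one trajectory, with $n\gtrsim d\log n/\delta$ and $\|\theta_*\|^2=O(\delta)$, a small random initialization attains the error
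$\tilde O\big(\min\{(\delta d/n)^{1/4},\ \|\theta_*\|^{-1}\sqrt{\delta d/n}\}\big)$
within $\tilde O(\sqrt{\delta n/d})$ iterations. This is the minimax rate up to logarithmic factors. The main step is an inequality for the random-field Ising chain away from the Nishimori line, valid at every coupling and signal strength.
\end{abstract}

\section{Introduction}

The Baum--Welch algorithm \cite{baum} is the expectation-maximization (EM) algorithm \cite{dlr} for hidden Markov models, and has been the standard way of fitting them for five decades. Its theory lags behind that of EM for independent samples. For a symmetric mixture of two Gaussians, the local analysis of \cite{bwy} was followed by proofs of convergence from uninformed starting points \cite{xhm,dtz}. It was then shown that EM adaptively attains the minimax rate, for equal weights by Wu and Zhou \cite{wz} and for unequal weights by Weinberger and Bresler \cite{wb}. For the Markov version of the same model, the minimax rate is known \cite{zw,kn}, but the analysis of Baum--Welch has remained local \cite{ybw}.

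In this paper we analyze Baum--Welch from an uninformed start, with no lower bound on the signal. To our knowledge, this is the first such guarantee in a Gaussian hidden Markov model.

\subsection{Baum--Welch for the symmetric two-state model}

Let $(S_i)_{i\in\mathbb Z}$ be a stationary Markov chain on $\{\pm1\}$ which changes sign with probability $\delta\in(0,1/2]$ at each step. We observe
\begin{equation}\label{model}
X_i=S_i\theta_*+Z_i,\qquad i=1,\dots,n,
\end{equation}
where $Z_i\sim N(0,I_d)$ are i.i.d.\ and independent of the signs. The value of $\delta$ is known, and the loss is $\ell(\theta,\theta_*)=\min\|\theta\mp\theta_*\|$. The case $\delta=1/2$ is the i.i.d.\ mixture. Throughout,
\[
\eta:=\|\theta_*\|,\qquad \rho:=1-2\delta,\qquad \kappa:=\sum_{j\in\mathbb Z}\rho^{|j|}=\frac{1-\delta}{\delta},\qquad \chi:=\sum_{j\in\mathbb Z}\rho^{2|j|}=\frac{\kappa+\kappa^{-1}}2 .
\]

\paragraph{Known guarantees.} Yang, Balakrishnan and Wainwright \cite{ybw} proved that Baum--Welch converges geometrically from a ball around the true parameter, provided that $\eta$ exceeds a threshold which diverges as $\delta\to0$. Their analysis also allows $\delta$ to be updated. Zhang and Weinberger \cite[Theorem 2]{zw} proved that for $2\le d\le\delta n$ and $n\ge128/d$, every estimator has worst-case expected loss over $\|\theta_*\|=\eta$ at least a constant times
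\begin{equation}\label{minimax}
\frac1{\sqrt{\log n}}\cdot\begin{cases}\eta,&\eta\le(\delta d/n)^{1/4},\\ \eta^{-1}\sqrt{\delta d/n},&(\delta d/n)^{1/4}\le\eta\le\sqrt\delta,\\ \sqrt{d/n},&\eta\ge\sqrt\delta.\end{cases}
\end{equation}
The matching upper bounds use spectral methods on block averages \cite{zw,kn}. Thus the rate is non-parametric when $\eta\ll\sqrt\delta$, far below the range covered by \cite{ybw}.

\subsection{Main result}

\paragraph{The iteration.} The E-step computes the posterior means of the signs by the forward--backward recursions. Let $\psi(u):=\artanh(\rho\tanh u)$. For a sequence of \emph{fields} $h=(h_i)_{i\in\mathbb Z}$ define
\begin{equation}\label{fb}
L_i=h_i+\psi(L_{i-1}),\qquad R_i=h_i+\psi(R_{i+1}),\qquad m_i(h)=\tanh\big(L_i+\psi(R_{i+1})\big).
\end{equation}
The recursions have unique solutions because $\psi$ is bounded and $\rho$-Lipschitz. The \emph{empirical iteration} is $\theta_{k+1}=f_n(\theta_k)$, where
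\[
f_n(\theta):=\frac1n\sum_{i=1}^nm_i(h)X_i,\qquad h_i=\langle\theta,X_i\rangle\ \text{ for }1\le i\le n,\quad h_i=0\ \text{ otherwise}.
\]
The \emph{population iteration} uses $f(\theta):=\E[m_0(h)X_0]$, with $h_i=\langle\theta,X_i\rangle$ for all $i\in\mathbb Z$.

\paragraph{Statement of results.}

\begin{thm}[Simplified version of Theorems \ref{thm:pop} and \ref{thm:emp}]\label{thm:main}\
\begin{enumerate}
\item For every $\delta\in(0,1/2]$ and $\theta_*\neq0$, the population iteration converges to $\theta_*$ or to $-\theta_*$ whenever $0<\|\theta_0\|^2\le|\langle\theta_0,\theta_*\rangle|$.
\item Assume that $\eta^2\le\Gamma\delta$ and $n\gtrsim d\log n/\delta$. Initialize the empirical iteration at a uniformly random vector of norm $n^{-C}$. With probability $1-O(1/n)$,
\[
\ell(\theta_k,\theta_*)\lesssim\min\Big\{\Big(\frac{\delta d\log n}{n}\Big)^{1/4},\ \frac1\eta\sqrt{\frac{\delta d\log n}{n}}\Big\}
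\]
for all $k\gtrsim\min\{\delta\log n/\eta^2,\ \sqrt{\delta n\log n/d}\}$. The constant $C$ and the implied constants depend only on $\Gamma$.
\end{enumerate}
\end{thm}

\paragraph{Interpretation of results.} The starting points in the first part form two balls, with diameters $[0,\theta_*]$ and $[0,-\theta_*]$. They touch at the origin, so any direction not orthogonal to $\theta_*$ enters one of them after being scaled down. No knowledge of the direction of $\theta_*$ is needed.

The assumption $\eta^2\le\Gamma\delta$ in the second part is the norm assumption of \cite{wz,wb}, measured per correlation time of the chain. Since $\Gamma$ is arbitrary, it covers both non-parametric regimes of \eqref{minimax}, uniformly as $\delta\to0$. For a fixed $\delta$ it covers every bounded signal. The error matches \eqref{minimax} up to a logarithmic factor when $\eta\gtrsim(\delta d/n)^{1/4}$. Below this level it matches the worst case of \eqref{minimax} over such signals. Compared with the guarantee of \cite{wz} for EM without memory, the two terms improve by the factors $\delta^{1/4}$ and $\delta^{1/2}$.

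\subsection{Discussion of proof ideas}

The central question is one-dimensional: can the population iteration stop at some $0<\theta<\eta$? For independent samples, $f$ is the Gaussian average of an explicit scalar function, and the question is settled by concavity \cite{wz} or by total positivity \cite{wb}. For a chain, $m_0$ depends on all the observations, and neither argument has an evident counterpart.

We keep one idea from \cite{dtz,wb}, which is to fix $\theta$ and vary the true parameter. After completing a square, a spurious fixed point is excluded if a certain quadratic form in the posterior covariance is smaller than $Q:=\E[m_0^2]$. This inequality is needed only at the hypothetical fixed point. There, $Q$ is at least its value in the \emph{matched} model $\eta=\theta$, which allows a comparison with that model. Three estimates are combined:
\begin{enumerate}
\item The posterior is a Markov chain, so its precision matrix is tridiagonal. This bounds the quadratic form by the expectation of a function of two neighboring sites.
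\item The signs of the forward and backward messages obey a one-sided calibration inequality. This bounds the two-site expectation by about $\kappa/4$ times the posterior variance.
\item In the matched model, stationarity and a positive Fourier representation bound the posterior variance by $4Q/(\kappa\theta^2)$.
\end{enumerate}
The constants $1/4$ and $4$ cancel exactly as $\delta\to0$, so they have to be tracked throughout.

\subsection{Other known results}

The reduction of the $d$-dimensional iteration to a radial and an angular part is from \cite{xhm,dtz}. Concentration bounds proportional to $\|\theta\|$ and small random initializations were used in \cite{wz}, which allows a larger initial norm than we do. Convergence of EM from uninformed starts is also known for Gaussian latent tree models with one latent variable \cite{ddk}, and for a gradient variant on over-parameterized, well-separated mixtures \cite{zxfd}. It fails for general mixtures \cite{jin}. Clustering in the model \eqref{model} is studied in \cite{kad}.

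The identification of \eqref{fb} with the random-field Ising chain is classical; see, e.g., \cite{verb}. The matched model is the Nishimori line \cite{nish}. Tilting the law of a log-likelihood ratio into an even measure is standard in coding theory \cite{ru}, and the derivative formula \eqref{qprime} is a known identity for Gaussian channels \cite{pp}.

\subsection{Notational conventions}

Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\Gamma\ge1$ and may change from line to line. We write $\hat\theta=\theta/\|\theta\|$, and $X$ for the $n\times d$ data matrix. The $N(0,s)$ density is $\varphi_s$.

\subsection{Organization}

Section \ref{sec:detail} states the results in detail and lists what remains open. Section \ref{sec:one} proves the one-dimensional results, and Section \ref{sec:d} treats general $d$. The concentration bound is proved in Appendix \ref{app}.

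\section{Detailed results}\label{sec:detail}

\subsection{Concentration of the empirical iteration}

The statistical error of one step is measured by
\[
\omega:=\sqrt{\kappa d\log n/n}.
\]

\begin{thm}\label{thm:conc}
If $\kappa\eta^2\le\Gamma$ and $\omega\le c$, then with probability at least $1-C/n$ we have $\|X\|_F\le n^2$ and
\begin{equation}\label{event}
\|f_n(\theta)-f(\theta)\|\le C\omega\|\theta\|\qquad\text{for all $\theta$ with }\kappa\|\theta\|^2\le4\Gamma .
\end{equation}
\end{thm}

\subsection{The iteration at $d=1$}\label{sec:res1}

For fields $h_i=aS_i+\sqrt v\,Z_i$ with scalar noise, let
\[
M(a,v):=\E[S_0m_0],\qquad Q(a,v):=\E[m_0^2],\qquad q(v):=M(v,v)=Q(v,v).
\]
The last equality holds because $m_0$ is the true posterior mean when $a=v$. Since $\partial m_0/\partial h_0=1-m_0^2$, Stein's identity gives, in any dimension,
\begin{equation}\label{fMQ}
f(\theta)=M\theta_*+(1-Q)\theta,\qquad a=\langle\theta,\theta_*\rangle,\quad v=\|\theta\|^2 .
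\end{equation}
For $d=1$ and $\theta,\theta_*>0$ we write the iteration as $f(\theta\mid\eta)$. With $v=\theta^2$ and $t=\eta/\theta$,
\begin{equation}\label{gdef}
f(\theta\mid\eta)=\theta\big(1+g(t)\big),\qquad g(t):=tM(tv,v)-Q(tv,v).
\end{equation}

\begin{thm}[Population iteration, $d=1$]\label{thm:one}
Let $\delta\in(0,1/2]$ and $\eta>0$.
\begin{enumerate}
\item $f(\eta\mid\eta)=\eta$, and $\theta<f(\theta\mid\eta)\le\eta$ for all $0<\theta<\eta$.
\item If $\kappa\eta^2\le\Gamma$, then
\begin{align}
f(\theta\mid\eta)&\ge\theta\big(1+c\kappa(\eta^2-\theta^2)\big)&&\text{for }0<\theta\le\eta,\label{grow}\\
|f(\theta\mid\eta)-\eta|&\le(1-c\kappa\theta\eta)\,|\theta-\eta|&&\text{for }0<\theta\le(1+c)\eta.\label{contract}
\end{align}
\end{enumerate}
\end{thm}

The theorem rests on the following inequality. Let $\Sigma_{ij}:=\partial m_i/\partial h_j$ be the posterior covariance. For jointly stationary sequences $y,z$, put
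\[
B(y,z):=\E\sum_{j\in\mathbb Z}y_0\Sigma_{0j}z_j .
\]
This is the limit of $N^{-1}\E\sum_{i,j=1}^Ny_i\Sigma_{ij}z_j$, so it is symmetric and positive semidefinite.

\begin{prop}\label{prop:key}
Let $\delta\in(0,1/2]$, $v>0$ and $a=tv$ with $t\ge1$. If $g(t)\le(t-1)M/5$, then
\[
v\,B(m,m)<Q .
\]
\end{prop}

\subsection{The iteration at $d>1$}\label{sec:resd}

\begin{thm}[Population iteration]\label{thm:pop}
Let $\delta\in(0,1/2]$, $d\ge1$, $\theta_*\ne0$ and $\theta_{k+1}=f(\theta_k)$.
\begin{enumerate}
\item The only fixed points with $\|\theta\|\le\eta$ are $0$ and $\pm\theta_*$.
\item If $0<\|\theta_0\|^2\le\langle\theta_0,\theta_*\rangle$, then $\theta_k\to\theta_*$.
\item For any $\theta_0$ with $\langle\theta_0,\theta_*\rangle>0$, the angle between $\theta_k$ and $\theta_*$ decreases geometrically to zero.
\end{enumerate}
Since $f$ is odd, the last two statements also hold with $-\theta_*$ in place of $\theta_*$.
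\end{thm}

\begin{thm}[Empirical iteration]\label{thm:emp}
There are constants $c_0,C_0,C_1,C_2$, depending only on $\Gamma$, with the following property. Assume that $\gamma:=\kappa\eta^2\le\Gamma$ and $\omega\le c_0$. Let $\theta_0$ be uniform on the sphere of radius $r_0\in(0,n^{-C_0}]$, independently of the data, and let $\theta_{k+1}=f_n(\theta_k)$. With probability at least $1-C_2/n$:
\begin{enumerate}
\item If $\gamma\le C_1\omega$, then $\ell(\theta_k,\theta_*)\le C_2\sqrt{\omega/\kappa}$ for all $k\ge0$.
\item If $\gamma>C_1\omega$, then $\ell(\theta_k,\theta_*)\le C_2\,\omega/(\kappa\eta)$ for all $k\ge C_2\log(1/r_0)/\gamma$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} follows because $1/(2\delta)\le\kappa\le1/\delta$.

\subsection{Open problems}

We do not exclude fixed points $r\hat\theta_*$ with $r>\eta$. This is why the initialization is required to be small: from a large initialization, Theorem \ref{thm:pop} recovers only the direction of $\theta_*$. We expect that $f(\theta\mid\eta)<\theta$ for all $\theta>\eta$, but the comparison with the matched model points the wrong way there.

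The population results hold for all parameters, whereas the finite-sample constants depend on $\Gamma$. Uniform finite-sample bounds for $\eta^2\gg\delta$, the regime $d\gtrsim\delta n$, and the joint estimation of $\delta$ are not treated.

\section{Proofs for Section \ref{sec:res1}}\label{sec:one}

\subsection{The posterior chain}

Let $V_i:=1-m_i^2$. For a sequence $y$ define
\[
y_i^\sharp:=|y_i|+\sup_{J\ge1}\Big|\sum_{j=1}^J\rho^jy_{i+j}\Big|+\sup_{J\ge1}\Big|\sum_{j=1}^J\rho^jy_{i-j}\Big| .
\]

\begin{lem}\label{lem:basic}
For any fields of at most polynomial growth:
\begin{enumerate}
\item $\Sigma_{ij}=V_i\prod_{l=i+1}^j\psi'(R_l)$ for $i\le j$, and $0\le\Sigma_{ij}\le V_i\rho^{|i-j|}$ for all $i,j$.
\item $\sum_{j,l}|\partial_{h_j}\partial_{h_l}m_i|\le8\kappa^2$.
\item $|(\Sigma y)_i|\le y_i^\sharp$, and $|L_i|$, $|R_i|$ and $|\artanh m_i|$ are at most $h_i^\sharp$.
\end{enumerate}
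\end{lem}

\begin{proof}
We have $\psi'(u)=\rho/(1+(1-\rho^2)\sinh^2u)\in[0,\rho]$. The first item follows by differentiating \eqref{fb}, and by reflection for $j<i$.

The posterior is a binary Markov chain. Conditioning on the middle spin shows that its third cumulant at $i\le j\le l$ is $-2m_j\Sigma_{il}$. Hence $|\partial_{h_j}\partial_{h_l}m_i|\le2\rho^{(|i-j|+|i-l|)/2}$. Since $\sum_j\rho^{|j|/2}\le2\kappa$, the second item follows.

In the derivative of $L_i$, $R_i$ or $\artanh m_i$ in the direction $y$, the coefficient of $y_{i\pm j}$ is $\rho^j$ times a nonincreasing sequence in $[0,1]$. By Abel summation, this derivative is at most $y_i^\sharp$ in absolute value. Integrating along the segment from $0$ to $h$ completes the third item.
\end{proof}

Let $a=tv$. The true posterior has fields $th$; denote its mean and covariance by $m^*$ and $\Sigma^*$. Put
\[
T:=\E\sum_j\Sigma_{0j}\Sigma^*_{0j}>0 .
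\]
Conditioning on the observations shows that, for any stationary sequence $z$ determined by them,
\begin{equation}\label{square}
B(tS-z,tS-z)=t^2T+B(tm^*-z,tm^*-z)\ge t^2T .
\end{equation}
In the same way, $B(S,S)\ge T$. Lemma \ref{lem:basic} justifies differentiation under the expectation. Using the heat equation and $\partial_{h_j}^2m_0=-2m_j\Sigma_{0j}$, we get
\begin{equation}\label{derivs}
\partial_aM=B(S,S)\in[T,\kappa],\qquad\partial_aQ=2B(S,m),\qquad\partial_vM=-B(S,m).
\end{equation}
At $t=1$ we have $m^*=m$, so $B(S,m)=B(m,m)$ and $B(S,S)=T+B(m,m)$. Therefore
\begin{equation}\label{qprime}
0\le q'(v)=\E\sum_j\Sigma_{0j}^2\le\chi\,(1-q(v)).
\end{equation}

Finally, $G:=S_0L_0$, $G':=S_1R_1$ and $\varepsilon:=S_0S_1$ are independent, and $\E\varepsilon=\rho$. The variables $G$ and $G'$ have the same law, which satisfies
\begin{equation}\label{rde}
G\overset{d}{=}\varepsilon\psi(G')+N,\qquad N\sim N(a,v)\text{ independent of }(\varepsilon,G').
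\end{equation}

\subsection{The matched model}

\begin{lem}\label{lem:matched}
For all $v>0$, $\displaystyle\frac{q(v)}{1-q(v)}\ge\chi\,(e^{v/2}-1)$.
\end{lem}

\begin{proof}
Take $a=v$, and let $U,U'$ be independent copies of $\varepsilon\psi(G)$. By Bayes' rule, the sign of $G$, or of $U$, has conditional mean $\tanh u$ given that its modulus is $u$. With an independent $N_s\sim N(s,s)$, define
\[
\mathcal V(s):=\E\sech^2(U+U'+N_s),\qquad\text{so that }\mathcal V(v)=1-q(v).
\]
We bound $\mathcal V(0)-\mathcal V(v)$ from both sides.

\emph{Lower bound.} The law of $U$ is $e^u\nu(du)$ for an even finite measure $\nu$, and $N_s$ has density $e^{u-s/2}\varphi_s(u)$. By evenness and Parseval's identity,
\[
\mathcal V(s)=e^{-s/2}\int\sech(u)\,(\nu*\nu*\varphi_s)(u)\,du=\frac12\int\hat\nu(\xi)^2e^{-s(1+\xi^2)/2}\sech\Big(\frac{\pi\xi}2\Big)d\xi .
\]
Since $\hat\nu$ is real, $\mathcal V(0)\ge e^{v/2}\mathcal V(v)$.

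\emph{Upper bound.} Consider two independent variables with the above sign property, whose squared hyperbolic tangents are $\alpha$ and $\beta$. Averaging over their signs, the mean of $\sech^2$ of their sum is
\[
W(\alpha,\beta)=\frac{(1-\alpha)(1-\beta)}{1-\alpha\beta}.
\]
Let $\alpha=\tanh^2G$, $\beta=\tanh^2G'$ and $\lambda=\rho^2$. By \eqref{rde}, $\mathcal V(v)=\E W(\alpha,\lambda\beta)$ and $\mathcal V(0)=\E W(\lambda\alpha,\lambda\beta)$. Write $\sigma=\alpha+\beta$ and $P=\alpha\beta$. Symmetrizing in $(\alpha,\beta)$ gives
\begin{align*}
q(v)&=\E\,\frac{(1+\lambda)\sigma-4\lambda P}{2(1-\lambda P)},\\
\mathcal V(0)-\mathcal V(v)&=\E\,\frac{(1-\lambda)\alpha(1-\lambda\beta)^2}{(1-\lambda P)(1-\lambda^2P)}=\E\,\frac{(1-\lambda)\big(\sigma(1+\lambda^2P)-4\lambda P\big)}{2(1-\lambda P)(1-\lambda^2P)} .
\end{align*}
Now
\[
(1-\lambda^2P)\big((1+\lambda)\sigma-4\lambda P\big)-(1+\lambda)\big(\sigma(1+\lambda^2P)-4\lambda P\big)=2\lambda^2P\big(2+2\lambda P-(1+\lambda)\sigma\big).
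\]
As $\sigma\le1+P$, the last factor is at least $(1-\lambda)(1-P)\ge0$. Hence $\mathcal V(0)-\mathcal V(v)\le\frac{1-\lambda}{1+\lambda}q(v)=q(v)/\chi$. Together with the lower bound, this proves the lemma.
\end{proof}

The next lemma puts this bound in the form that will be used.

\begin{lem}\label{lem:num}
For all $v>0$, with $q=q(v)$,
\[
v(1-q)+v(\kappa-1)\frac{1-q}{4q}<1 .
\]
\end{lem}

\begin{proof}
Let $y=q/(1-q)$ and $p=2q\in(0,2)$, so that $y=p/(2-p)$. The left side equals $\frac v{2y}\big(\frac{\kappa-1}2+p\big)$. By Lemma \ref{lem:matched} and the inequality $\log(1+x)\le x/\sqrt{1+x}$,
\[
\frac v{2y}\le\frac{\log(1+y/\chi)}{y}\le\frac1{\sqrt{\chi^2+\chi y}} .
\]
Substituting $\chi=(\kappa+\kappa^{-1})/2$ gives
\[
\chi^2+\chi y-\Big(\frac{\kappa-1}2+p\Big)^2=\frac14+\frac1{4\kappa^2}+\frac{\kappa(p-1)^2+p/(2\kappa)}{2-p}-p(p-1).
\]
This is positive for $p\le1$. For $p>1$, the AM--GM inequality shows that the third term is at least $(p-1)\sqrt{2p}\ge p(p-1)$, so it is positive as well.
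\end{proof}

\subsection{The mismatched model}

Here $a=tv$ with $t\ge1$. We use one elementary fact repeatedly. For $0\le b\le1$, the map $u\mapsto\artanh(b\tanh u)$ is concave on $\R_+$ and vanishes at zero, so
\begin{equation}\label{concave}
\artanh(b\tanh(tu))\le t\artanh(b\tanh u),\qquad u\ge0 .
\end{equation}

\begin{lem}[One-sided calibration]\label{lem:cal}
For almost every $u>0$,
\[
s(u):=\E\big[\sgn G\ \big|\ |G|=u\big]\le\tanh(tu).
\]
\end{lem}

\begin{proof}
For a law $\mu$, this property says that $\nu(du):=e^{-tu}\mu(du)$ satisfies $\nu(du)\le\nu(-du)$ on $u>0$. It holds with equality for $N(tv,v)$. We show that both operations in \eqref{rde} preserve it.

Passing from $G'$ to $\varepsilon\psi(G')$ maps the modulus $u$ to $\psi(u)$ and the mean sign $s(u)$ to $\rho s(u)$. By \eqref{concave}, $\rho s(u)\le\rho\tanh(tu)\le\tanh(t\psi(u))$.

Adding $N$ replaces $\nu$ by a constant multiple of $\nu*\varphi_v$. For $z>0$,
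\[
(\nu*\varphi_v)(z)-(\nu*\varphi_v)(-z)=\int_{u>0}\big(\varphi_v(z-u)-\varphi_v(z+u)\big)\big(\nu(du)-\nu(-du)\big)\le0 .
\]
The iterates of \eqref{rde} started from $N(tv,v)$ converge in law to $G$, because $\psi$ is a contraction. Their densities converge pointwise, so the property passes to the limit.
\end{proof}

We next reduce $B(m,m)$ to the sites $0$ and $1$. Put $x=\tanh L_0$ and $y=\tanh R_1$. The posterior law of $(S_0,S_1)$ is proportional to $(1+\rho s_0s_1)(1+xs_0)(1+ys_1)$. Define
\[
w_0=\frac{(1-x^2)(1-\rho^2y^2)}{1-\rho^2x^2y^2},\qquad w_1=\frac{(1-\rho^2x^2)(1-y^2)}{1-\rho^2x^2y^2},\qquad w=\sqrt{w_0w_1}.
\]
These depend only on the moduli $|L_0|$ and $|R_1|$. A direct computation gives the posterior variances and the posterior correlation coefficient $\zeta\in[0,\rho]$ of the two spins:
\begin{equation}\label{edge}
V_i=w_i\,\frac{1-\rho xy}{1+\rho xy},\qquad\zeta^2=\frac{\rho^2(1-x^2)(1-y^2)}{(1-\rho^2x^2)(1-\rho^2y^2)},\qquad\frac\zeta{1-\zeta^2}=\frac{\rho w}{1-\rho^2}.
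\end{equation}
Let
\[
F:=\tfrac12(m_0^2V_0+m_1^2V_1),\qquad\bar V:=\tfrac12(V_0+V_1),\qquad D:=\E[wF].
\]

\begin{lem}\label{lem:local}
$B(m,m)\le Q(1-Q)+(\kappa-1)D$.
\end{lem}

\begin{proof}
Let $\zeta_i$ be the posterior correlation of $S_i$ and $S_{i+1}$, and let $\tau_i=(1-\zeta_i)/(1+\zeta_i)\le1$. By the Markov property, the correlation matrix $A$ of $(S_1,\dots,S_N)$ has entries $A_{ij}=\zeta_i\cdots\zeta_{j-1}$ for $i<j$. Hence
\begin{align*}
u^{\mathsf T}A^{-1}u&=u_1^2+\sum_{i<N}\frac{(u_{i+1}-\zeta_iu_i)^2}{1-\zeta_i^2}\\
&=\frac{u_1^2+u_N^2}2+\sum_{i<N}\frac{(1+\zeta_i^2)(u_i^2+u_{i+1}^2)-4\zeta_iu_iu_{i+1}}{2(1-\zeta_i^2)}\ \ge\ \sum_{i=1}^N\frac{\tau_{i-1}+\tau_i}2\,u_i^2 .
\end{align*}
Inverting this matrix inequality and using the convexity of $1/\tau$,
\[
\sum_{i,j=1}^Nm_i\Sigma_{ij}m_j\le\sum_{i=1}^N\frac{\tau_{i-1}^{-1}+\tau_i^{-1}}2\,m_i^2V_i .
\]
By stationarity, $B(m,m)\le\E[F/\tau_0]$. By \eqref{edge},
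\[
\frac1{\tau_0}=1+2(1+\zeta)\frac\zeta{1-\zeta^2}\le1+\frac{2\rho w}{1-\rho}=1+(\kappa-1)w .
\]
Finally, $\E F=\E[m_0^2(1-m_0^2)]\le Q(1-Q)$ by Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:D}
For all $t\ge1$, $D\le\frac2{3\sqrt3}(1-Q)$. If $t\le\sqrt3$, then
\[
D\le\tfrac14(1-Q)+\tfrac1{40}\,\E(m_0-m_0^*)^2 .
\]
\end{lem}

\begin{proof}
Let $z=(1+\rho|xy|)/(1-\rho|xy|)\ge1$. By \eqref{edge}, $V_i=w_i/z$ when $L_0$ and $R_1$ have the same sign, and $V_i=w_iz$ otherwise. The second value is a variance of a sign, so $w_iz\le1$. Hence $V_i\ge w_i^2$ in both cases, and $w\le\bar V^{1/2}$. By concavity, $F\le\bar V(1-\bar V)$. Thus
\begin{equation}\label{crude}
wF\le\bar V^{3/2}(1-\bar V)\le\min\Big\{\frac2{3\sqrt3}\bar V,\ \frac14\bar V^{1/2}\Big\}.
\end{equation}
Since $\E\bar V=1-Q$, this proves the first claim.

Now let $t\le\sqrt3$, and condition on $\mathcal A=(|L_0|,|R_1|)$. For $p\in[-1,1]$, let $\E_p$ denote the average in which the two signs agree with probability $(1+p)/2$. Define the affine function
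\[
\Lambda(p):=\E_p[wF-\bar V/4].
\]
Write $s_0=s(|L_0|)$ and $s_1=s(|R_1|)$. The independence of $G,G',\varepsilon$ shows that the actual value of $p$ is $p_*=\rho s_0s_1$. So $D-\frac14(1-Q)=\E\Lambda(p_*)$.

\emph{Step 1: $\Lambda(p)\le0$ whenever $1+p\le z^3(1-p)$.} Under this condition,
\[
\E_p[V_i^2]-w_i\E_p[V_i]=\tfrac12w_i^2(z-1)\big((1-p)z-(1+p)z^{-2}\big)\ge0 .
\]
Also, $\E_pV_i=w_iK$ with $K$ independent of $i$. Therefore $\E_p[m_i^2V_i]\le Kw_i(1-w_i)$. With $\bar w=(w_0+w_1)/2\ge w$, concavity gives
\[
w\,\E_pF\le\bar w\cdot K\bar w(1-\bar w)\le\tfrac14K\bar w=\tfrac14\E_p\bar V .
\]

\emph{Step 2: the case $\max(s_0,s_1)\ge0$.} Lemma \ref{lem:cal} gives $p_*\le\rho\tanh(t|L_0|)\tanh(t|R_1|)$. Applying \eqref{concave} twice, $\artanh p_*\le t^2\artanh(\rho|xy|)$. Thus $(1+p_*)/(1-p_*)\le z^{t^2}\le z^3$, and $\Lambda(p_*)\le0$ by Step 1.

\emph{Step 3: the case $s_0,s_1<0$.} Here $p_*\ge0$. Since $\Lambda$ is affine and $\Lambda(0)\le0$, we have $\Lambda(p_*)\le p_*\Lambda(1)$. Let $\mu_i$ be the value of $|m_i|$ when the signs agree. The inequality $\sqrt V-V\le(4-3V)/10$ holds for all $V\ge0$, because $7u^2-10u+4$ has negative discriminant. Together with \eqref{crude}, it yields
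\[
\Lambda(1)\le\frac1{80}\sum_{i=0,1}(1+3\mu_i^2)\le\frac1{80}\sum_{i=0,1}(1+\mu_i)^2 .
\]
When the signs agree, $\sgn m_0=\sgn L_0$. Hence
\[
b:=-\E[m_0^*\sgn m_0\mid\mathcal A,\text{ agreement}]=-\E[S_0\sgn L_0\mid\mathcal A,\text{ agreement}]=\frac{|s_0|+\rho|s_1|}{1+p_*}.
\]
We have $2\sqrt{p_*}/(1+p_*)\le b\le1$, the first bound by AM--GM. By Jensen's inequality,
\[
\E[(m_0-m_0^*)^2\mid\mathcal A]\ge\frac{1+p_*}2(\mu_0+b)^2\ge\frac{1+p_*}2\,b^2(1+\mu_0)^2\ge p_*(1+\mu_0)^2 .
\]
The same bound holds at site $1$. So in both cases $\Lambda(p_*)\le\frac1{80}\sum_{i=0,1}\E[(m_i-m_i^*)^2\mid\mathcal A]$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $q=q(v)$ and $\Delta=Q-q$. By \eqref{derivs}, $M\ge q$. The hypothesis says that $Q\ge(1+\frac45(t-1))M$, so
\[
\Delta\ge\tfrac45(t-1)q\ge0 .
\]
We claim that $D/Q\le(1-q)/(4q)$.

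If $t\ge\sqrt3$, then $Q\ge1.58q$. By Lemma \ref{lem:D}, $D\le0.385(1-q)$, and the claim follows.

Let $t\le\sqrt3$. Lemma \ref{lem:matched} gives $\chi v(1-q)\le2q$. By \eqref{qprime},
\[
q(t^2v)-q\le\chi(1-q)v(t^2-1)\le2q(t^2-1)\le7\Delta .
\]
Since $\E(m_0^*)^2=q(t^2v)$ and $\E[m_0^*m_0]=M\ge q$,
\[
\E(m_0-m_0^*)^2=q(t^2v)-2M+Q\le q(t^2v)-q+\Delta\le8\Delta .
\]
Lemma \ref{lem:D} now gives $4D\le1-Q+\Delta=1-q$. As $Q\ge q$, the claim follows again.

By Lemmas \ref{lem:local} and \ref{lem:num},
\[
\frac{vB(m,m)}Q\le v(1-q)+v(\kappa-1)\frac{1-q}{4q}<1 .\qedhere
\]
\end{proof}

\subsection{Population iteration}

The quantitative part of Theorem \ref{thm:one} uses the following lower bounds.

\begin{lem}\label{lem:bounded}
If $a\ge0$, $\kappa v\le4\Gamma$ and $\kappa a^2/v\le4\Gamma$, then
\[
T\ge c\kappa,\qquad c\kappa a\le M\le\kappa a,\qquad Q\ge c\kappa v,\qquad1-Q\ge c .
\]
\end{lem}

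\begin{proof}
By L\'evy's maximal inequality, $Z_i^\sharp$ is sub-Gaussian with scale $O(\sqrt\kappa)$. Also, $S_i^\sharp\le\kappa$. So $h_i^\sharp$ and $(th)_i^\sharp$ are sub-Gaussian with scale $O(1)$. By Lemma \ref{lem:basic}, $\E|\artanh m_0|$ and $\E\sinh^2R_l$ are bounded, for both the fitted and the true fields. Since $1-\rho^2\le4/\kappa$, for $j\ge0$ we have
\[
\Sigma_{0j}\ge\rho^j\exp\Big(-2|\artanh m_0|-\frac4\kappa\sum_{l=1}^j\sinh^2R_l\Big).
\]
Jensen's inequality gives $\E\Sigma_{0j}\ge c\rho^je^{-Cj/\kappa}$ and $\E[\Sigma_{0j}\Sigma_{0j}^*]\ge c\rho^{2j}e^{-Cj/\kappa}$.

The case $j=0$ gives $1-Q\ge c$, and summing over $j$ gives $T\ge c\kappa$. The bounds on $M$ follow from \eqref{derivs} and $M(0,v)=0$. By Bessel's inequality and Stein's identity,
\[
Q\ge\sum_j(\E[m_0Z_j])^2=v\sum_j(\E\Sigma_{0j})^2\ge c\kappa v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
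We have $\partial_\theta f(\theta\mid\eta)=B(\eta S+Z,\eta S+Z)\ge0$, and $g(1)=0$ gives $f(\eta\mid\eta)=\eta$. So $f(\theta\mid\eta)\le\eta$ for $\theta\le\eta$, and $f(\theta\mid\eta)\ge\eta$ for $\theta\ge\eta$.

Fix $v=\theta^2$ and vary $t$. By \eqref{derivs}, $g'=M+v\big(tB(S,S)-2B(S,m)\big)$. Completing the square,
\[
tg'(t)=g(t)+\big(Q-vB(m,m)\big)+vB(tS-m,tS-m).
\]
Proposition \ref{prop:key} and \eqref{square} therefore show that, for $t\ge1$,
\begin{equation}\label{barrier}
0\le g(t)\le(t-1)M/5\quad\Longrightarrow\quad g'(t)>tvT>0 .
\end{equation}
Thus $g(1)=0$, and $g'>0$ at every zero of $g$ in $[1,\infty)$. It follows that $g>0$ on $(1,\infty)$, which proves the first item.

Now let $\kappa\eta^2\le\Gamma$ and $\theta\le\eta$. Lemma \ref{lem:bounded} applies for all $t\in[1,\eta/\theta]$. Consider $g(t)-c'\kappa v(t^2-1)$, with $c'$ small. At any of its zeros in this interval, the hypothesis of \eqref{barrier} holds because $M\ge c\kappa tv$. Its derivative there exceeds $tv(T-2c'\kappa)>0$. It vanishes at $t=1$, so it is nonnegative on the interval. This is \eqref{grow}, which implies \eqref{contract} for $\theta\le\eta$.

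For $\eta\le\theta\le2\eta$, \eqref{barrier} at $t=1$ and Lemma \ref{lem:bounded} give $g'(1)\ge c\kappa v$. By Lemma \ref{lem:basic}, $|g''|\lesssim\kappa v+(\kappa v)^2\lesssim\kappa v$ on $[0,1]$. Hence $g(t)\le-c\kappa v(1-t)$ for $t\in[1-c,1]$. With $t=\eta/\theta$, this reads $f(\theta\mid\eta)\le\theta-c\kappa\theta^2(\theta-\eta)$, and \eqref{contract} follows.
\end{proof}

\section{Proofs for Section \ref{sec:resd}}\label{sec:d}

\subsection{Population iteration}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
By \eqref{fMQ}, a nonzero fixed point satisfies $M\theta_*=Q\theta$ with $Q>0$, so it is a multiple of $\theta_*$. The first item then follows from Theorem \ref{thm:one} and oddness.

For the second item, let $r=\|\theta\|>0$ and write $\theta_*=\eta'\hat\theta+\xi$ with $\xi\perp\theta$. The condition $\|\theta\|^2\le\langle\theta,\theta_*\rangle$ says that $r\le\eta'$. By \eqref{fMQ},
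\[
f(\theta)=\phi\,\hat\theta+M\xi,\qquad\phi:=f(r\mid\eta').
\]
Here $r\le\phi\le\eta'$ by Theorem \ref{thm:one}, and $0<M\le1$. Therefore
\[
\langle f(\theta),\theta_*-f(\theta)\rangle=\phi(\eta'-\phi)+M(1-M)\|\xi\|^2\ge0 ,
\]
so the ball $\{\|\theta\|^2\le\langle\theta,\theta_*\rangle\}$ is invariant. Moreover, $\|f(\theta)\|^2=\phi^2+M^2\|\xi\|^2\ge r^2$. Equality requires $r=\eta'$ and $\xi=0$, that is, $\theta=\theta_*$. Thus $\|\theta_k\|$ increases to a positive limit. By continuity, every limit point satisfies $\|f(\theta)\|=\|\theta\|$, and so equals $\theta_*$.

For the third item, let $\alpha$ and $\alpha'$ be the angles of $\theta$ and $f(\theta)$ with $\theta_*$. If $a>0$, then \eqref{fMQ} gives
\[
\tan\alpha'=\frac{1-Q}{1-Q+\eta^2M/a}\,\tan\alpha\le\frac{\tan\alpha}{1+\eta^2M/a}.
\]
The iterates are bounded, as $\|f(\theta)\|\le\eta+1$. The derivative $\partial_aM$ is continuous. It is positive for $v>0$ by \eqref{derivs}, and equals $\chi$ at $a=v=0$. By compactness, $M/a$ is bounded away from zero along the trajectory.
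\end{proof}

\subsection{Empirical iteration}

\begin{proof}[Proof of Theorem \ref{thm:emp}]
We work on the event of Theorem \ref{thm:conc}. Taking $c_0$ small ensures that $n$ is large and $\kappa,d\le n$. Note also that $\omega\ge n^{-1/2}$.

\paragraph{Small signal case.} Let $\gamma\le C_1\omega$. By \eqref{event}, \eqref{fMQ} and Lemma \ref{lem:bounded}, whenever $\kappa\|\theta\|^2\le4\Gamma$,
\[
\|f_n(\theta)\|\le\|\theta\|\big(1-c\kappa\|\theta\|^2+\gamma+C\omega\big).
\]
So the norm does not increase when $\kappa\|\theta\|^2\ge C'\omega$, for a large enough $C'$, and it at most doubles otherwise. By induction, $\kappa\|\theta_k\|^2\le4C'\omega\le4\Gamma$ for all $k$. Since $\kappa\eta^2\le C_1\omega$, the first item follows.

\paragraph{Large signal case.} Let $\epsilon:=\omega/\gamma<1/C_1$. The constants in this case do not depend on $C_1$, which is chosen large at the end.

\emph{Step 1 (Alignment).} The Jacobian of $f_n$ at zero is the positive semidefinite matrix $A=n^{-1}X^{\mathsf T}(\rho^{|i-j|})_{i,j}X$. By \eqref{fMQ}, the Jacobian of $f$ at zero is $I+\chi\theta_*\theta_*^{\mathsf T}$. Letting $\theta\to0$ in \eqref{event} gives
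\[
\|A-I-\chi\theta_*\theta_*^{\mathsf T}\|\le C\omega .
\]
As $\kappa/2\le\chi\le\kappa$, the top eigenvalue of $A$ lies in $[1+\gamma/3,1+2\gamma]$, and the others lie in $[0,1+\gamma/6]$. By the Davis--Kahan theorem, the top eigenvector $u_1$ makes an angle $O(\epsilon)$ with $\pm\theta_*$.

With probability $1-O(1/n)$ we have $|\langle\hat\theta_0,u_1\rangle|\ge n^{-2}$. Take $k_1=\lceil C\log n/\gamma\rceil\le n$. Then $A^{k_1}\theta_0$ has norm at least $r_0n^{-2}$ and makes an angle at most $n^{-2}$ with $\pm u_1$. Also, $\|A^k\|\le n^C$ for all $k\le k_1$.

By Lemma \ref{lem:basic} and $\|X\|_F\le n^2$, we have $\|f_n(\theta)-A\theta\|\le n^C\|\theta\|^2$. If $C_0$ is large, induction gives
\[
\|\theta_k-A^k\theta_0\|\le n^{C'}r_0^2\le r_0n^{-4},\qquad k\le k_1 .
\]
Thus $\theta_{k_1}$ makes an angle $O(\epsilon)$ with $\pm\theta_*$, and $r_0n^{-3}\le\|\theta_{k_1}\|\le\eta/2$. Since $f_n$ is odd, we may assume that the sign is positive.

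\emph{Step 2 (Angle).} Let $\theta$ have norm $r\le2\eta$ and make an angle $\alpha\le1/2$ with $\theta_*$. Let $r'$ and $\alpha'$ be the corresponding values for $f_n(\theta)$. Lemma \ref{lem:bounded} gives $M\eta\ge c\gamma r\cos\alpha$ and $1-Q\ge c$. Hence
\[
\tan\alpha'\le\frac{(1-Q)\sin\alpha+C\omega}{(1-Q+c\gamma)\cos\alpha-C\omega}\le\frac{\tan\alpha}{1+c\gamma/2}+C'\omega .
\]
For a large enough constant $C_3$, the condition $\tan\alpha\le C_3\epsilon$ holds at time $k_1$. By the last display, it is preserved as long as $r\le2\eta$.

\emph{Step 3 (Norm).} Since $M\eta\le\gamma r$, \eqref{fMQ} gives $\|f(\theta)\|=(1-Q)r+M\eta+O(\gamma r\alpha)$. Replacing $a=r\eta\cos\alpha$ by $r\eta$ changes $M$ and $Q$ by $O(\kappa r\eta\alpha^2)$. As $\gamma\alpha\le C_3\omega$, we obtain
\[
r'=f(r\mid\eta)+O(\omega r).
\]
While $r\le\eta/2$, Theorem \ref{thm:one} gives $r(1+c\gamma)\le r'\le\eta(1+C\omega)$. So the norm enters the interval $[\eta/2,(1+c)\eta]$ of \eqref{contract} within $O(\log(1/r_0)/\gamma)$ steps. On this interval,
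\[
|r'-\eta|\le(1-c\gamma)|r-\eta|+C\omega\eta,\qquad r'\le\max(r,\eta)+C\omega\eta .
\]
The first bound implies $|r'-\eta|\le\max\{|r-\eta|,C'\epsilon\eta\}$. Since $\epsilon$ is small, the interval is invariant. After $O(\log n/\gamma)$ further steps, and at all later times, $|r-\eta|\lesssim\epsilon\eta$. Together with Step 2, this gives $\ell(\theta_k,\theta_*)\lesssim\epsilon\eta=\omega/(\kappa\eta)$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:conc}}\label{app}

The bound on $\|X\|_F$ follows from Markov's inequality. Fix a unit vector $u$ and $\theta\ne0$ with $\kappa\|\theta\|^2\le4\Gamma$. Extend all length-$n$ sequences by zeros, and let
\[
\Phi:=\frac{n\langle u,f_n(\theta)\rangle}{\|\theta\|}=\frac{\langle Xu,m(X\theta)\rangle}{\|\theta\|}.
\]

\paragraph{Fluctuations of the noise.} Condition on $S$. We use the Gaussian inequality $\|\Phi-\E_Z\Phi\|_{L^p}\lesssim\sqrt p\,\big\|\|\nabla_Z\Phi\|\big\|_{L^p}$ for $p\ge2$ \cite{pisier}. By Lemma \ref{lem:basic}, with norms taken over $1\le i\le n$,
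\[
\|\nabla_Z\Phi\|_F\le\frac{\|m\|}{\|\theta\|}+\|\Sigma Xu\|\le\|(X\hat\theta)^\sharp\|+\|(Xu)^\sharp\| .
\]
The signal contributes at most $\eta\kappa\sqrt n\lesssim\sqrt{n\kappa}$ to each term. The map $y\mapsto\|y^\sharp\|$ is a $\kappa$-Lipschitz seminorm, and its mean at a standard Gaussian vector is $O(\sqrt{n\kappa})$. By Gaussian concentration, its $L^p$ norm is $O(\sqrt{n\kappa}+\kappa\sqrt p)$. Therefore
\[
\|\Phi-\E_Z\Phi\|_{L^p}\lesssim\sqrt{n\kappa p}+\kappa p .
\]

\paragraph{Fluctuations of the signs.} By Stein's identity,
\begin{equation}\label{EZ}
\E_Z\Phi=\frac{\langle\theta_*,u\rangle}{\|\theta\|}\sum_{i=1}^n\E_Z[S_im_i]+\langle\hat\theta,u\rangle\sum_{i=1}^n\E_ZV_i .
\end{equation}
Each expectation is invariant under $S\mapsto-S$. So it is a function of the independent variables $S_lS_{l+1}$, which equal $-1$ with probability $\delta$.

Changing one of these variables negates the signs on one side of the corresponding edge. For a given site $i$, we may take this to be the side not containing $i$. The fields there change by $2|a|\le2\|\theta\|\eta$. By Lemma \ref{lem:basic}, each sum in \eqref{EZ} changes by $O(\|\theta\|\eta\kappa^2)$. Thus $\E_Z\Phi$ changes by $O(\eta^2\kappa^2+\|\theta\|\eta\kappa^2)=O(\kappa)$.

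The Doob martingale of $\E_Z\Phi$ therefore has increments $O(\kappa)$ and total conditional variance $O(n\delta\kappa^2)=O(n\kappa)$. Freedman's inequality \cite{freedman} bounds its deviation by $C(\sqrt{n\kappa p}+\kappa p)$ with probability $1-2e^{-p}$.

Taking $p=C'd\log n$ in both bounds, we get $|\Phi-\E\Phi|\lesssim n\omega$ with probability at least $1-3n^{-C'd}$.

\paragraph{Uniformity.} With $r=\|\theta\|$, we have $\Phi=\int_0^1\langle Xu,\Sigma(srX\hat\theta)X\hat\theta\rangle\,ds$. By Lemma \ref{lem:basic}, this is Lipschitz in $(r,\hat\theta,u)$ with constant $n^C(1+\|X\|_F^3)$. Consequently $\E\Phi$ is $n^C$-Lipschitz. A union bound over a net of mesh $n^{-C}$, which has $n^{O(d)}$ points, shows that with probability at least $1-C/n$,
\[
\|f_n(\theta)-\E f_n(\theta)\|\lesssim\omega\|\theta\|\qquad\text{for all such }\theta .
\]

\paragraph{Boundary effect.} Let $L_0$ and $R_{n+1}$ be the messages of the infinite chain. Since $\psi$ is $\rho$-Lipschitz, setting the fields outside $\{1,\dots,n\}$ to zero changes $m_i$ by at most $\rho^i|L_0|+\rho^{n+1-i}|R_{n+1}|$. Also, $\E|L_0|\le\E h_0^\sharp\lesssim\|\theta\|\sqrt\kappa$. Comparing \eqref{EZ} with \eqref{fMQ},
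\[
\|\E f_n(\theta)-f(\theta)\|\lesssim(\eta+\|\theta\|)\,\frac{\kappa\cdot\|\theta\|\sqrt\kappa}n\lesssim\frac\kappa n\|\theta\|\le\omega\|\theta\| .
\]
This completes the proof.\qed

\end{document}
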